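\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bT}{\mathbf T}
\newcommand{\bP}{\mathbf P}
\newcommand{\cP}{\mathcal P}
\newcommand{\cO}{\mathcal O}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\TL}{\mathrm{TL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\id}{\mathrm{id}}
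\newcommand{\ot}{\otimes}
\newcommand{\ol}{\overline}
\newcommand{\inv}{^{-1}}
\newcommand{\sm}{\setminus}

\begin{document}

\title[Cell modules and Jones quotients]{Temperley-Lieb cell modules and Jones quotients over an arbitrary ring.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Iohara, Lehrer and Zhang found the simple modules and the dimension of the Jones quotient of a complex Temperley-Lieb algebra at a root of unity. We solve the corresponding problem over every commutative ring, for every value of the loop parameter $\delta$. We give an explicit diagonal form over $\Z[\delta]$ for the Gram matrix of every cell module $W_t(n)$; the case $t=0$ is a recent theorem of Argunov. We also determine exactly which endomorphisms of $W_t(n)$ come from the algebra. It follows that a Smith normal form exists if and only if $t\leq 1$ or every positive integer $d\leq (n-t)/4$ divides $t+1$. Over any commutative ring we obtain all submodules of the cell modules, all tensor ideals, and the additive structure and simple modules of the resulting quotient algebras.
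\end{abstract}
\maketitle

\section{Introduction}

\subsection{Preamble}
Jones' trace \cite{J} on the complex Temperley-Lieb algebras with loop parameter $\delta=-(q+q\inv)$ degenerates when $q^2$ has finite order $\ell\geq3$. Iohara, Lehrer and Zhang \cite[Thms. 3.6, 6.7, 6.10]{ILZ} identified the simple modules of the quotient $Q_n(\ell)$ by its radical, and computed their dimensions and that of $Q_n(\ell)$. Each of these numbers is the rank, at one value of $\delta$, of the Gram matrix $\Gamma_t(n)$ of a cell module; the trace form corresponds to $\Gamma_0(2n)$. Our purpose is to diagonalise all these matrices over $\Z[\delta]$, and to describe the action of the algebra in the resulting basis.

Much is known over fields. The decomposition numbers and the dimensions of the simple modules are in \cite{CGM,An,S}. The tensor ideals are classified in \cite{GW2,C,STWZ}, and their quotients in positive characteristic are studied in \cite{BEO}. Martin, Sen\'ecal and Spencer \cite{MSS} recently found the submodules of the cell modules, and studied the Gram matrices over the localisations of $\Z[\delta]$ at maximal ideals.

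Less is known globally. For $\delta=2$, the elementary divisors over $\Z$ are due to K\"unzer and Nebe \cite{KN}. Over $\Z[\delta]$ a matrix need not have a diagonal form, and the analogous Gram matrices of Hecke algebras do not always have one \cite{KM}. The closest result to ours is Argunov's proof \cite{Ar} of a conjecture of Miller and Stanton \cite{MS}, which gives the Smith normal form of the meander matrix $\Gamma_0(2n)$.

Theorem \ref{thm:main} below treats every $t$, and also determines the image of the algebra. Theorem \ref{thm:snf} says exactly when the diagonal form can be improved to a Smith normal form. Theorem \ref{thm:jones} and Corollary \ref{cor:jones} extend the results of \cite{ILZ} quoted above to every commutative ring and every tensor ideal.

\subsection{The Temperley-Lieb algebras}
Let $A=\Z[\delta]$, with fraction field $K$. The category $\bT$ has objects $0,1,2,\dots$, and $\Hom(m,n)$ is the free $A$-module on the Temperley-Lieb diagrams with $m$ lower and $n$ upper vertices. A closed loop has value $\delta$. We write $\ot$ for juxtaposition, $*$ for reflection in a horizontal line, $I$ for a single string, and $\cup:0\to2$, $\cap:2\to0$ for the cup and cap. If $R$ is a commutative $A$-algebra, $\bT_R$ is obtained by extension of scalars, and $\TL_n(R)$ is the endomorphism algebra of $n$ in $\bT_R$. A \emph{$\bT$-module} is an $A$-linear functor $n\mapsto M(n)$ from $\bT$ to $A$-modules.

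Put $[0]=0$, $[1]=1$ and $[x+1]=\delta[x]-[x-1]$. For $d\geq2$ define $\psi_d\in A$ by $\psi_d(z+z\inv)=z^{-\varphi(d)}\Phi_d(z^2)$, where $\Phi_d$ is the cyclotomic polynomial. The $\psi_d$ are monic, and no two have a common factor. For a finite set $S\subset\{2,3,\dots\}$ write $\psi_S=\prod_{d\in S}\psi_d$. If $\Delta(x)$ denotes the set of divisors $d\geq 2$ of a positive integer $x$, then $[x]=\psi_{\Delta(x)}$.

\subsection{Cell modules and forms}\label{ss:cell}
A diagram $t\to n$ is \emph{monic} if it has $t$ through strings. The cell module $W_t(n)$ is the quotient of $\Hom(t,n)$ by the span of the other diagrams. Thus $W_t$ is a $\bT$-module, and $W_0=\Hom(0,-)$. We set $W_{-1}=0$. The equation $u^*v=\phi_t(u,v)\id_t$ in $W_t(t)$ defines a symmetric bilinear form, with $\phi_t(fu,v)=\phi_t(u,f^*v)$. Its matrix in the basis of monic diagrams is $\Gamma_t(n)$.

Over a field $k$, let $L_t(n)$ be the quotient of $k\ot W_t(n)$ by the radical of $\phi_t$. By \cite[\S3]{GL}, the non-zero $L_t(n)$ are absolutely simple and pairwise non-isomorphic, and every simple $\TL_n(k)$-module is one of them. This is all that we assume about the simple modules.

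\subsection{The main theorem}
A \emph{path} of length $n$ is a sequence $\sigma=(\sigma_0,\dots,\sigma_n)$ of positive integers with $\sigma_0=1$ and $\sigma_{i+1}=\sigma_i\pm1$. Let $\cP_t(n)$ be the set of those ending at $t+1$, and let $\sigma'$ denote $\sigma$ with its last step removed. The monic diagrams $t\to n$ are the $D_\sigma$, $\sigma\in\cP_t(n)$, where $D_{(1)}=\id_0$ and
\[
D_\sigma=D_{\sigma'}\ot I\qquad\text{or}\qquad D_\sigma=(D_{\sigma'}\ot I)(I^{\ot t}\ot\cup),
\]
according as the last step is up or down. Order $\cP_t(n)$ by putting $\tau<\sigma$ if $\tau_i<\sigma_i$ at the last place where they differ.

\begin{definition}
Let $y_d(\sigma)$ be the last term of the sequence $0,\sigma_0,\dots,\sigma_n$ which is divisible by $d$, and put
\[
S(\sigma)=\{d\geq2\mid y_d(\sigma)>\sigma_n\}.
\]
\end{definition}

\begin{theorem}\label{thm:main}
The modules $W_t(n)$ have $A$-bases $\{b_\sigma\mid\sigma\in\cP_t(n)\}$, with $b_\sigma\in D_\sigma+\sum_{\tau<\sigma}AD_\tau$, such that the following hold.
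\begin{enumerate}
\item The elements $\psi_{S(\sigma)}\inv b_\sigma$ form a basis of the dual lattice
\[
W_t(n)^\vee=\{v\in K\ot W_t(n)\mid\phi_t(v,W_t(n))\subseteq A\}.
\]
Hence there are invertible matrices $X,Y$ over $\Z[\delta]$ with
\[
X\,\Gamma_t(n)\,Y=\diag\big(\psi_{S(\sigma)}\big)_{\sigma\in\cP_t(n)}.
\]
\item An $A$-linear map $W_t(m)\to W_t(n)$, $b_\sigma\mapsto\sum_\tau a_{\tau\sigma}b_\tau$, is induced by an element of $\Hom(m,n)$ if and only if $\psi_{S(\sigma)\sm S(\tau)}$ divides $a_{\tau\sigma}$ for all $\sigma,\tau$.
\end{enumerate}
\end{theorem}

As in \cite{Ar}, we prove (1) by finding a unitriangular basis whose pairings have the required divisors, and then comparing determinants. There the basis is obtained by inserting Jones-Wenzl projectors. Here it comes from a branching rule for a family of lattices (Proposition \ref{prop:branch}), which also leads to (2). For $m=n$, part (2) describes a graduated order of the kind studied over $p$-adic rings by Plesken \cite{P}.

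\section{Combinatorics of paths.}

\subsection{A recursion}
If $\sigma$ ends at $x$, then $|y_d(\sigma)-x|<d$. In particular $S(\sigma)\cap\Delta(x)=\emptyset$. For $d\nmid x$ we have $y_d(\sigma)=y_d(\sigma')$, and therefore
\begin{equation}\label{eq:rec}
S(\sigma)=
\begin{cases}
S(\sigma')\sm\Delta(x)&\text{if the last step is up},\\
(S(\sigma')\sm\Delta(x))\cup\Delta(x+1)&\text{if the last step is down}.
\end{cases}
\end{equation}

\subsection{Types and weights}\label{ss:types}
Let $k$ be a field which is an $A$-algebra, and put
\[
Z=Z(k)=\{d\geq2\mid\psi_d=0\text{ in }k\}.
\]
Write $\delta=z+z\inv$ in $\ol k$. Then $Z$ is empty unless $z^2$ has finite order $r$. In that case $Z=\{r\}\sm\{1\}$ in characteristic $0$, and $Z=\{r,rp,rp^2,\dots\}\sm\{1\}$ in characteristic $p$. So the elements $d_1<d_2<\cdots$ of $Z$ divide one another. Moreover, integers $2\leq d<d'$ lie together in $Z(A/\fm)$ for some maximal ideal $\fm$ if and only if $d'/d$ is a prime power.

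\begin{definition}
Given a path $\sigma$, put $d_0=1$ and $Y_j=y_{d_j}(\sigma)$, with $Y_j=0$ for $j>|Z|$. The \emph{type} of $\sigma$ is $S(\sigma)\cap Z$. Its \emph{weight} is the integer $w$ given by
$w+1=\sum_{j\geq0}|Y_j-Y_{j+1}|$.
\end{definition}

The next two lemmas iterate the reflection of a path at its last critical point, which is familiar over $\C$ from \cite{GW1}.

\begin{lemma}\label{lem:fold}
\begin{enumerate}
\item If $\sigma,\tau$ have the same weight, then $y_d(\sigma)\equiv y_d(\tau)\pmod{2d}$ for all $d\in Z$.
\item Paths with the same endpoint have the same weight if and only if they have the same type.
\item Suppose some path ending at $t+1$ has weight $w$. Then for every $m$, the number of paths of weight $w$ in $\cP_t(m)$ equals the number of paths of empty type in $\cP_w(m)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $|Y_j-Y_{j+1}|=a_jd_j$. After its last visit to $d_{j+1}\Z$, a path stays at distance less than $d_{j+1}$ from $Y_{j+1}$. So $a_jd_j<d_{j+1}$ whenever $d_{j+1}$ exists. The $a_j$ are thus the digits of $w+1$ in the mixed base $(d_j)$, and depend only on $w$. Since $Y_j=\sum_{i\geq j}\pm a_id_i$, we obtain (1).

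Given the endpoint, there are at most two possible values of $y_d$, and they differ by $d$. Hence the sequence $(Y_j)$ is determined by the type and also, by (1), by the weight. It determines both, which proves (2).

For (3), cut the sequence $0,\sigma_0,\dots,\sigma_m$ at its last visits to the sets $d_j\Z$. This identifies the paths having a prescribed sequence $(Y_j)$ with the families of walks $(\omega_j)$ of total length $m+1$, where $\omega_j$ runs from $Y_{j+1}$ to $Y_j$ in steps $\pm1$ and, after its start, avoids $d_{j+1}\Z$ (or avoids $0$, if $j=|Z|$). Positivity is automatic, since the concatenation never returns to $0$. By translation and reflection, the number of choices for $\omega_j$ of given length depends only on $|Y_j-Y_{j+1}|$. We may therefore replace $Y_j$ by $\sum_{i\geq j}a_id_i$ without changing the count. This is the largest multiple of $d_j$ not exceeding $w+1$, so the new sequence describes the paths of empty type in $\cP_w(m)$.
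\end{proof}

\begin{lemma}\label{lem:nbr}
Let $x\geq1$.
\begin{enumerate}
\item Let $d\in\Delta(x)$. Among the paths of a given length with $y_d=x$, those ending at $x-1$ are in bijection with those ending at $x+1$. If $d\in Z$, the bijection preserves weights.
\item If paths $\sigma,\tau$ ending at $x-1,x+1$ have the same weight, then $Z\cap\Delta(x)$ is non-empty, and is the symmetric difference of their types.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Reflect in $x$ the part of the path following its last visit to $x$. If $d=d_j$, this fixes $Y_i$ for $i\geq j$ and replaces $Y_i$ by $2x-Y_i$ for $i<j$.

(2) We have $Z\neq\emptyset$, since otherwise the weight determines the endpoint. If $d\in Z$ and $d\nmid x$, then $y_d(\sigma)$ and $y_d(\tau)$ are among the two multiples of $d$ on either side of $x$. They are equal by Lemma \ref{lem:fold}(1). If $d_1\nmid x$, it follows that $|x-1-Y_1|=a_0=|x+1-Y_1|$, so $Y_1=x$, a contradiction. Hence $d_1\mid x$, and no element of $Z$ divides $x\pm1$. Each $d\in Z\sm\Delta(x)$ therefore lies in both types or in neither. If $d\in Z\cap\Delta(x)$, then $(y_d(\sigma),y_d(\tau))$ is $(x,x)$ or $(x-d,x+d)$, again by Lemma \ref{lem:fold}(1). So $d$ lies in exactly one type.
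\end{proof}

\section{Restriction and non-degeneracy.}

From now on $x$ stands for $t+1$. For a $\bT$-module $M$, define $\Res M$ by $(\Res M)(n)=M(n+1)$, with $f$ acting as $f\ot I$. The following splitting is classical (cf. \cite{W,RS}). We include a proof because we need its denominator.

\begin{proposition}\label{prop:split}
There is an identification of $\bT$-modules
\[
K\ot\Res W_t=(K\ot W_{t-1})\oplus(K\ot W_{t+1})
\]
under which $\phi_t$ is the orthogonal sum of $\phi_{t-1}$ and $\frac{[x+1]}{[x]}\phi_{t+1}$. Moreover $D_\sigma=D_{\sigma'}$ if the last step of $\sigma$ is up, and $D_\sigma\in D_{\sigma'}+[x]\inv W_{t-1}$ if it is down.
\end{proposition}
\begin{proof}
Map $W_{t-1}$ to $\Res W_t$ by $\iota(D)=D\ot I$. For $1\leq i\leq x$ let $U_i:t\to t+2$ be the monic diagram joining the upper vertices $i$ and $i+1$, and put
\[
\zeta=[x]\inv\sum_{i=1}^x(-1)^{x-i}[i]\,U_i\in K\ot W_t(t+2).
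\]
In $W_t(t)=A$, the product $U_j^*U_i$ is $\delta$, $1$ or $0$, according as $|i-j|$ is $0$, $1$ or larger. So $U_j^*\zeta=0$ for $j<x$, and $\phi_t(\zeta,\zeta)=U_x^*\zeta=[x+1]/[x]$.

If a diagram $D$ with source $t+1$ is not monic, then $D\ot I$ factors through some $U_j^*$ with $j<x$, and kills $\zeta$. Thus $s(D)=(D\ot I)\zeta$ defines a homomorphism $W_{t+1}\to K\ot\Res W_t$. The same observation, applied to $D_1^*D_2$, gives
\[
\phi_t(\iota D_1,sD_2)=0,\qquad \phi_t(sD_1,sD_2)=\phi_{t+1}(D_1,D_2)\,\phi_t(\zeta,\zeta).
\]
If the last step of $\sigma$ is down, the term $i=x$ of $s(D_{\sigma'})$ is $D_\sigma$, and the other terms lie in $[x]\inv\iota(W_{t-1})$. So $\iota\oplus s$ is an isomorphism over $K$ with the stated properties.
\end{proof}

Write $p_-$ and $p_+$ for the two projections. With $W=W_t(n)$ and $W_\pm=W_{t\pm1}(n-1)$, we have
\begin{equation}\label{eq:lat}
W\cap\ker p_+=W_-,\qquad p_+W=W_+,\qquad p_-W\subseteq[x]\inv W_-.
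\end{equation}
The known Gram determinant now takes the following form.

\begin{corollary}\label{cor:det}
We have $\det\Gamma_t(n)=\prod_{\sigma\in\cP_t(n)}\psi_{S(\sigma)}$.
\end{corollary}
\begin{proof}
This is clear for $n=0$. Let $r=|\cP_{t+1}(n-1)|$. By Proposition \ref{prop:split},
\[
\det\Gamma_t(n)=\big([x+1]/[x]\big)^r\det\Gamma_{t-1}(n-1)\det\Gamma_{t+1}(n-1).
\]
By \eqref{eq:rec}, passing from the $\sigma'$ to the $\sigma$ introduces the factor $[x+1]^r$ into the product. For $d\in\Delta(x)$, it removes one factor $\psi_d$ for each $\sigma'\in\cP_{t-1}(n-1)$ with $y_d=x$, and one for each $\sigma'\in\cP_{t+1}(n-1)$ with $y_d\neq x$. By Lemma \ref{lem:nbr}(1) there are $r$ of these in all.
\end{proof}

\begin{definition}
For a finite set $S\subset\{2,3,\dots\}$, let
\[
N_t^S(n)=W_t(n)\cap\psi_SW_t(n)^\vee .
\]
By the invariance of $\phi_t$, this defines a $\bT$-submodule $N_t^S$ of $W_t$.
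\end{definition}

\section{The diagonal form.}

We prove the following assertion by induction on $n$.

\smallskip
\noindent$\bP(n)$: \emph{For all $t$ and all $m\leq n$, $W_t(m)$ has a unitriangular basis $\{b_\sigma\}$ satisfying Theorem \ref{thm:main}(1).}
\smallskip

If $\bP(n)$ holds, then for $m\leq n$,
\begin{equation}\label{eq:N}
N_t^S(m)=\bigoplus_{\sigma\in\cP_t(m)}A\,\psi_{S\sm S(\sigma)}\,b_\sigma .
\end{equation}

\subsection{Composition factors}
Fix $t$ and a field $k$ as in \S\ref{ss:types}. For finite $S\subseteq Z$, let $F^S$ be the image of $k\ot N_t^S$ in $k\ot W_t$, and let $F^{>S}$ be the sum of the $F^{S'}$ with $S\subsetneq S'\subseteq Z$. Where \eqref{eq:N} applies, $F^S$ is spanned by the $b_\sigma$ whose type contains $S$.

\begin{lemma}\label{lem:comp}
Assume $\bP(n)$. If some path ending at $t+1$ has type $S$ and weight $w$, then $F^S/F^{>S}\cong L_w$ as functors on the objects $m\leq n$.
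\end{lemma}
\begin{proof}
Put $M=F^S/F^{>S}$ and let $m\leq n$. Then $\dim M(m)$ is the number of paths of type $S$ in $\cP_t(m)$. By $\bP(n)$, $\dim L_w(m)$ is the number of paths of empty type in $\cP_w(m)$. These numbers agree by Lemma \ref{lem:fold}.

If $w>n$ there is nothing more to prove. Otherwise $M(w)$ is spanned by a vector $v\neq0$, and $M(m)=0$ for $m<w$. So $D\mapsto Dv$ defines a homomorphism $k\ot W_w\to M$. If $u$ is in its kernel, then $\phi_w(D,u)v=D^*uv=0$ for every monic $D$, so $u$ is in the radical. Comparing dimensions, the map is surjective and its kernel is the radical.
\end{proof}

By Lemma \ref{lem:fold}(2), it follows that $k\ot W_t(n)$ has exactly one composition factor $L_w(n)$ for each weight $w$ occurring in $\cP_t(n)$, and no others. These are the decomposition numbers of \cite{CGM,S}.

\subsection{Localisation}\label{ss:loc}
Let $\fm$ be a maximal ideal of $A$, let $k=A/\fm$, and let $\cO$ be the $\fm$-adic completion of $A$. It is a regular local ring, hence factorial, and it is flat over $A$. So the $\psi_d$ remain pairwise without common factor in $\cO$, and $\psi_d$ is a unit if and only if $d\notin Z$. Extension of scalars to $\cO$ commutes with images, finite intersections and duals of lattices. Two submodules of a finitely generated $A$-module are equal if they become equal over $\cO$ for every $\fm$. When working over $\cO$ we keep the same names for our modules, and write $\sim$ for equality up to a unit.

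Since $\cO$ is complete, a primitive idempotent $e\in\TL_n(\cO)$ remains primitive modulo $\fm$. It therefore has rank one on a single simple module $L_w(n)$, and kills the others. Call $w$ the \emph{weight} of $e$. As the form on $L_w(n)$ is non-degenerate, $e^*$ has the same weight.

\begin{lemma}\label{lem:loc}
Assume $\bP(n)$ and work over $\cO$. Let $e\in\TL_n(\cO)$ be a primitive idempotent of weight $w$, and let $W=W_t(n)$. Then $eW=0$ unless $\cP_t(n)$ contains a path of weight $w$. If there is such a path, of type $S$, then $eW$ is free of rank one, a generator reduces to an element of $F^S\sm F^{>S}$, and
\[
eW^\vee=\psi_S\inv eW.
\]
\end{lemma}
\begin{proof}
The rank of $eW$ is the multiplicity of $L_w(n)$ in $k\ot W$, which we have just found. Suppose it is one. Then $e$ kills every composition factor except $F^S/F^{>S}$, so a generator reduces to an element of $F^S\sm F^{>S}$. By Nakayama's lemma $eN_t^S(n)=eW$, that is, $\psi_S\inv eW\subseteq eW^\vee$.

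Now write $1=\sum e_i$ as a sum of orthogonal primitive idempotents, one of which is $e$. Let $S_i$ be the type attached to each non-zero $e_iW$. Then
\[
W\subseteq\bigoplus\psi_{S_i}\inv e_iW\subseteq W^\vee .
\]
A type of weight $w'$ occurs $\dim L_{w'}(n)$ times among the $S_i$. By Lemma \ref{lem:comp} this is the number of paths of that type in $\cP_t(n)$. By Corollary \ref{cor:det}, the first inclusion and the composite inclusion have the same determinant up to a unit. So the second inclusion is an equality.
\end{proof}

We call $S$ the \emph{type} of $eW$. The pairing $eW^\vee\times e^*W\to\cO$ is perfect, so generators $u$ of $eW$ and $u'$ of $e^*W$ satisfy $\phi_t(u,u')\sim\psi_S$.

\subsection{The branching rule}
The following is the key step.

\begin{proposition}\label{prop:branch}
Assume $\bP(n-1)$, and let $S\cap\Delta(x)=\emptyset$. Then
\begin{align}
N_t^S(n)\cap\ker p_+&=N_{t-1}^S(n-1),\label{eq:b1}\\
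p_+N_t^S(n)&=N_{t+1}^{S\sm\Delta(x+1)}(n-1),\label{eq:b2}\\
p_-N_t^S(n)&=[x]\inv N_{t-1}^{S\cup\Delta(x)}(n-1).\label{eq:b3}
\end{align}
Moreover, for each $\fm$ and each primitive idempotent $e\in\TL_{n-1}(\cO)$ there is a finite set $G\subseteq Z$ such that, over $\cO$,
\begin{equation}\label{eq:pure}
(e\ot I)W_t(n)^\vee=\psi_G\inv(e\ot I)W_t(n).
\end{equation}
\end{proposition}
\begin{proof}
It suffices to prove \eqref{eq:b1}--\eqref{eq:b3} over each $\cO$, after applying each primitive idempotent $e\in\TL_{n-1}(\cO)$. We use the notation of \eqref{eq:lat}, write $e$ also for $e\ot I$, and may assume $eW\neq0$. Let $S_\pm$ be the type of $eW_\pm$ when that module is non-zero. We shall find $G\subseteq Z\sm\Delta(x)$ and $H\subseteq Z\cap\Delta(x)$ such that
\begin{equation}\label{eq:GH}
\begin{gathered}
eW^\vee=\psi_G\inv eW,\qquad p_-(eW)=\psi_H\inv eW_-,\\
S_-=G\cup H,\qquad (S_+\sm\Delta(x))\cup(Z\cap\Delta(x+1))=G.
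\end{gathered}
\end{equation}
An equation involving $S_\pm$ is required only when that set is defined.

\emph{Case 1: $eW_+=0$.} Here $eW=eW_-$ and $e^*W=e^*W_-$. No $d\in\Delta(x)$ lies in $S_-$. Indeed, the corresponding path would have $y_d=x$, and Lemma \ref{lem:nbr}(1) would give a path of the same weight in $\cP_{t+1}(n-1)$, contrary to Lemma \ref{lem:loc}. Take $G=S_-$ and $H=\emptyset$.

\emph{Case 2: $eW_-=0$.} Here $eW=eW_+$ and $e^*W=e^*W_+$. The same reflection shows that $Z\cap\Delta(x)\subseteq S_+$. Also $S_+\cap\Delta(x+1)=\emptyset$. Define $G$ by the last equation of \eqref{eq:GH}, and take $H=\emptyset$. Generators of $eW$ and $e^*W$ pair to a unit multiple of $\frac{[x+1]}{[x]}\psi_{S_+}\sim\psi_G$, as required.

\emph{Case 3: both are non-zero.} By Lemma \ref{lem:nbr}(2), $d_1\mid x$, so $Z\cap\Delta(x+1)=\emptyset$. By the same lemma we may put
\[
G=S_-\sm\Delta(x)=S_+\sm\Delta(x),\qquad H=S_-\cap\Delta(x),
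\]
and with $g=\psi_G$, $h=\psi_H$ we have $\psi_{S_-}=gh$ and $\psi_{S_+}\sim g[x]/h$. By Proposition \ref{prop:split}, we can choose generators $u_\pm$ of $eW_\pm$ and $u'_\pm$ of $e^*W_\pm$ with
\[
\phi_t(u_-,u'_-)=gh,\qquad\phi_t(u_+,u'_+)=g/h.
\]
By \eqref{eq:lat}, $eW$ and $e^*W$ have bases
\[
u_-,\ \ u_++\theta h\inv u_-\qquad\text{and}\qquad u'_-,\ \ u'_++\theta'h\inv u'_-,
\]
where $\theta,\theta'\in[x]\inv\cO$. The pairing between these bases has matrix $gB$, where
\[
B=\begin{pmatrix}h&\theta'\\ \theta&(1+\theta\theta')/h\end{pmatrix}.
\]
Both $gB$ and $[x]^3B$ have entries in $\cO$. Since $g$ and $[x]$ have no common factor, $B$ itself has entries in $\cO$. But $\det B=1$. Hence $eW^\vee=g\inv eW$ and $\cO h+\cO\theta=\cO$. The latter gives $p_-(eW)=h\inv eW_-$, and \eqref{eq:GH} is proved.

In particular \eqref{eq:pure} holds. Put $c=\psi_{S\sm G}$. Since $S\cap\Delta(x)=\emptyset$, we obtain from \eqref{eq:GH} and Lemma \ref{lem:loc}
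\begin{align*}
eN_t^S(n)&=c\,eW,& eN_{t+1}^{S\sm\Delta(x+1)}(n-1)&=c\,eW_+,\\
eN_{t-1}^S(n-1)&=c\,eW_-,& eN_{t-1}^{S\cup\Delta(x)}(n-1)&=c\,[x]\psi_H\inv eW_-.
\end{align*}
Together with \eqref{eq:lat} and \eqref{eq:GH}, these give \eqref{eq:b1}--\eqref{eq:b3}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
The assertion $\bP(0)$ is trivial. Assume $\bP(n-1)$, and let $\sigma\in\cP_t(n)$ and $S=S(\sigma)$. We use \eqref{eq:rec}.

If the last step is up, then $S\subseteq S(\sigma')$. Put $b_\sigma=b_{\sigma'}\ot I$, which lies in $N_t^S(n)$ by \eqref{eq:b1}. If it is down, then $S\sm\Delta(x+1)\subseteq S(\sigma')$. By \eqref{eq:b2} we may choose $b_\sigma\in N_t^S(n)$ with $p_+b_\sigma=b_{\sigma'}$.

Paths ending with an up step precede those ending with a down step, so the $b_\sigma$ are unitriangular. The matrix $\big(\phi_t(\psi_{S(\sigma)}\inv b_\sigma,D_\tau)\big)$ has entries in $A$, and has determinant $1$ by Corollary \ref{cor:det}. This proves $\bP(n)$.
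\end{proof}

\section{The action on the cell modules.}

\subsection{Generators for the lattices}
Fix $\fm$ and work over $\cO$. Call $u\in W_t(n)$ \emph{pure of type $S$} if it generates a non-zero module $eW_t(n)$ of type $S$, for some primitive idempotent $e$. Such a vector lies in $N_t^S(n)$. Write $\langle u\rangle$ for the $\bT_\cO$-submodule of $W_t$ which it generates.

\begin{lemma}\label{lem:same}
If $u,u'$ are pure vectors of $W_t$ of the same type, then $\langle u\rangle=\langle u'\rangle$.
\end{lemma}
\begin{proof}
Let $u\in W_t(m)$, let $u'$ generate $e'W_t(n)$, and let $S$ be their type. Both have non-zero image in $F^S/F^{>S}\cong L_w$. For $0\neq v\in L_w(m)$ there is a monic $D$ with $\phi_w(D,v)\neq0$, and the vectors $D'D^*v$ span $L_w(n)$. So there is a morphism $f$ such that $fu$ and $u'$ have the same image in $L_w(n)$. Then $e'fu=\alpha u'$ with $\alpha\equiv1\pmod\fm$. Thus $u'\in\langle u\rangle$, and the result follows by symmetry.
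\end{proof}

\begin{proposition}\label{prop:gen}
If $u$ is a pure vector of $W_t$ of type $S$, then $\langle u\rangle=N_t^S$.
\end{proposition}
\begin{proof}
We use induction on the length of a path of type $S$ ending at $t+1$. For length $0$, the pure vector $\id_0$ generates $W_0$, and Lemma \ref{lem:same} applies.

Suppose the statement holds for a path $\sigma$, so that $N=N_t^{S(\sigma)}$ is generated by a pure vector $u\in eW_t(a)$. Let $\tau$ extend $\sigma$ by one step, and end at $r+1$, where $r=t\pm1$. Then $N_r^{S(\tau)}$ is a homomorphic image of $\Res N$. For $r=t+1$ this follows from \eqref{eq:rec} and \eqref{eq:b2}. For $r=t-1$ it follows from \eqref{eq:b3}, since \eqref{eq:rec} and \eqref{eq:N} give
\[
N_{t-1}^{S(\sigma)\cup\Delta(x)}=\psi_{S(\sigma)\cap\Delta(x-1)}\,N_{t-1}^{S(\tau)}.
\]

Every morphism $a\to n+1$ has the form $(f\ot I)(I^{\ot a}\ot\cup)$ with $f:a+1\to n$. So $\Res N$ is generated by $(I^{\ot a}\ot\cup)u\in(\Res N)(a+1)$, and this vector is fixed by $e\ot I\in\TL_{a+1}(\cO)$. Hence $N_r^{S(\tau)}$ is generated by $(e\ot I)N_r^{S(\tau)}(a+1)$.

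Write $e\ot I=\sum e_i$ with the $e_i$ primitive and orthogonal. By \eqref{eq:pure}, all the non-zero $e_iW_r(a+1)$ have the same type $G$. By Lemma \ref{lem:same}, for any pure vector $u'$ of $W_r$ of type $G$,
\[
N_r^{S(\tau)}=\psi_{S(\tau)\sm G}\langle u'\rangle\subseteq\psi_{S(\tau)\sm G}N_r^G.
\]
The left side contains $b_\tau$. By \eqref{eq:N}, $\psi_{S(\tau)\sm G}\psi_{G\sm S(\tau)}$ must be a unit. So $G$ is the type of $\tau$, and $N_r^G=N_r^{S(\tau)}=\langle u'\rangle$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
The condition is necessary by \eqref{eq:N}, since $b_\sigma$ lies in the submodule $N_t^{S(\sigma)}$. Sufficiency may be checked over each $\cO$. Let $\gamma$ be a map satisfying the condition. By \eqref{eq:N} it sends $N_t^S(m)$ into $N_t^S(n)$ for every $S$. Write $1=\sum e_i$ in $\TL_m(\cO)$, with the $e_i$ primitive and orthogonal. Generators $u_i$ of the non-zero $e_iW_t(m)$ form a basis of pure vectors, of types $S_i$ say. As $\gamma(u_i)\in N_t^{S_i}(n)$, Proposition \ref{prop:gen} gives morphisms $f_i$ with $f_iu_i=\gamma(u_i)$. Then $\sum f_ie_i$ induces $\gamma$.
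\end{proof}

\subsection{Submodules and dimensions}

\begin{corollary}\label{cor:sub}
Let $R$ be any commutative $A$-algebra.
\begin{enumerate}
\item The $\TL_n(R)$-submodules of $R\ot W_t(n)$ are exactly the modules $\bigoplus_\sigma\fa_\sigma b_\sigma$, where the $\fa_\sigma$ are ideals of $R$ with
\[
\psi_{S(\sigma)\sm S(\tau)}\,\fa_\sigma\subseteq\fa_\tau\quad\text{for all }\sigma,\tau\in\cP_t(n).
\]
The $\bT_R$-submodules of $R\ot W_t$ have the same description, using paths of all lengths.
\item If $R$ is a field, the $b_\sigma$ with $S(\sigma)\cap Z(R)=\emptyset$ give a basis of $L_t(n)$.
\end{enumerate}
\end{corollary}
\begin{proof}
By Theorem \ref{thm:main}(2), the maps induced by morphisms are spanned by the matrix units $b_\sigma\mapsto b_\tau$ multiplied by $\psi_{S(\sigma)\sm S(\tau)}$. These include the coordinate projections, which gives (1). Part (2) follows from Theorem \ref{thm:main}(1).
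\end{proof}

\begin{remark}
Over a field, (1) says that the composition factors are ordered by inclusion of types; this recovers the submodule structure found in \cite[Thm. 3.6]{MSS}. It shows in addition that every submodule, over every field, is spanned by a subset of one fixed basis.
\end{remark}

\section{Smith normal forms.}

A \emph{Smith normal form} is a diagonal form in which each entry divides the next.

\begin{theorem}\label{thm:snf}
Let $n\geq t$ and $n\equiv t\pmod2$. The matrix $\Gamma_t(n)$ has a Smith normal form over $\Z[\delta]$ if and only if either $t\leq1$, or every positive integer $d\leq(n-t)/4$ divides $t+1$.
\end{theorem}
\begin{proof}
We first show that a Smith normal form exists if and only if, for every $\fm$, the types occurring in $\cP_t(n)$ are totally ordered by inclusion. Over $\cO$ the cokernel of $\Gamma_t(n)$ is $\bigoplus\cO/(\psi_{S(\sigma)})$. By the Krull-Schmidt theorem its non-zero cyclic summands are unique, so the condition is necessary.

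Conversely, assume the condition, and let $\psi_S,\psi_{S'}$ be two diagonal entries. Then $\psi_{S\sm S'}$ and $\psi_{S'\sm S}$ generate the unit ideal of $A$. So $\diag(\psi_S,\psi_{S'})$ is equivalent to $\diag(\psi_{S\cap S'},\psi_{S\cup S'})$. This replacement preserves the condition, and increases $\sum|S|^2$ if $S,S'$ are incomparable. After finitely many replacements the sets form a chain.

By \S\ref{ss:types}, there is thus no Smith normal form exactly when there are integers $2\leq d<d'$, with $d'/d$ a prime power, and $\sigma,\tau\in\cP_t(n)$, with
\begin{equation}\label{eq:bad}
d\in S(\sigma)\sm S(\tau),\qquad d'\in S(\tau)\sm S(\sigma).
\end{equation}

Suppose this holds. Then $d\nmid x$; let $ad<x<(a+1)d$. We have $y_d(\sigma)=(a+1)d$ and $y_d(\tau)=ad$. Since $d'\notin S(\sigma)$, $d'$ does not divide $(a+1)d$. So $y_{d'}(\tau)\geq(a+2)d$. Thus $\tau$ reaches $(a+2)d$ and later returns to $ad$. It follows that $a\geq1$, whence $t\geq2$, and that the number $(n-t)/2$ of down steps is at least $2d$.

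Conversely, let $t\geq2$, and suppose that the least positive integer $d$ not dividing $x$ satisfies $d\leq(n-t)/4$. As $t\nmid x$, we have $ad<x<(a+1)d$ with $a\geq1$. The integer $a+2\geq3$ has a prime power divisor $P\geq3$; put $d'=Pd$. Let $\sigma$ rise to $(a+1)d$ and fall to $x$. Let $\tau$ rise to $(a+2)d$, fall to $ad$ and rise to $x$. Precede each by enough oscillations between $1$ and $2$ to make its length $n$. The multiples of $d'$ on either side of $x$ are $(a+2-P)d$ and $(a+2)d$, so \eqref{eq:bad} holds.
\end{proof}

\begin{example}
The first matrix with no Smith normal form is $\Gamma_2(10)$, of size $90$. Here $2\in S(\sigma)$ when the last step is down, $3\notin S(\sigma)$, and $d\geq4$ lies in $S(\sigma)$ when $\sigma$ reaches $d$. The diagonal entries and their multiplicities are
\[
\begin{array}{l|r@{\qquad\qquad}l|r}
1&16&\psi_2\psi_4&21\\
\psi_4&18&\psi_2\psi_4\psi_5&19\\
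\psi_4\psi_5&7&\psi_2\psi_4\psi_5\psi_6&7\\
\psi_4\psi_5\psi_6&1&\psi_2\psi_4\psi_5\psi_6\psi_7&1
\end{array}
\]
The obstruction is that $\psi_2=\delta$ and $\psi_6=\delta^2-3$ both lie in the ideal $(3,\delta)$.
\end{example}

\section{The Jones quotients over an arbitrary ring.}

\subsection{The general case}
Let $R$ be a commutative $A$-algebra. A \emph{tensor ideal} $J$ of $\bT_R$ is a family of $R$-submodules $J(m,n)$ of the morphism spaces, closed under composition and juxtaposition with arbitrary morphisms on either side.

Bending the lower vertices up to the right gives an isomorphism $f\mapsto\ol f$ from $\Hom(m,n)$ to $W_0(m+n)$. We have $\phi_0(\ol f,\ol g)=\Tr(f^*g)$, where $\Tr$ evaluates the closure of a diagram. When $\delta$ is invertible, Jones' trace on $\TL_n(R)$ is $\delta^{-n}\Tr$.

If $\sigma\in\cP_0(2n)$ has \emph{height} $h(\sigma)=\max_i\sigma_i$, then $S(\sigma)=\{2,\dots,h(\sigma)\}$. Put $\Lambda_h=\psi_2\cdots\psi_h$; these are the diagonal entries found in \cite{Ar}. Define $B_\sigma\in\TL_n(A)$ by $\ol{B_\sigma}=b_\sigma$. For $\sigma=(1,2,\dots,h,\dots,2,1)$ write $E_{h-1}=B_\sigma\in\TL_{h-1}(A)$. The identity diagram has coefficient $1$ in $E_{h-1}$.

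Let $c_\ell(n)$ be the number of paths in $\cP_0(2n)$ of height less than $\ell$. Diagonalising the adjacency matrix of the linear graph with $\ell-1$ vertices gives the standard formula
\[
c_\ell(n)=\frac2\ell\sum_{j=1}^{\ell-1}\sin^2\frac{\pi j}{\ell}\,\Big(2\cos\frac{\pi j}{\ell}\Big)^{2n}.
\]

\begin{theorem}\label{thm:jones}
The tensor ideals $J$ of $\bT_R$ are in bijection with the chains of ideals $\fa_1\subseteq\fa_2\subseteq\cdots$ of $R$ such that $\psi_{h+1}\fa_{h+1}\subseteq\fa_h$ for all $h\geq1$. The bijection has the following properties.
\begin{enumerate}
\item $J(n,n)=\bigoplus_\sigma\fa_{h(\sigma)}B_\sigma$. Hence, as $R$-modules,
\[
\TL_n(R)/J(n,n)\cong\bigoplus_{h\geq1}(R/\fa_h)^{c_{h+1}(n)-c_h(n)}.
\]
\item $J$ is generated by the sets $\fa_hE_{h-1}$, $h\geq1$.
\item The radical of $\Tr$ corresponds to $\fa_h=\{r\in R\mid\Lambda_hr=0\}$.
\item The simple modules of $\TL_n(R)/J(n,n)$ are the non-zero $L_t(n)$ over the fields $R/\fn$, where $\fn$ is a maximal ideal containing $\fa_{t+1}$. The dimension of such a module is the number of $\sigma\in\cP_t(n)$ with $\psi_{S(\sigma)}\notin\fn$.
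\end{enumerate}
\end{theorem}
\begin{proof}
As in \cite{C}, we pass to the submodule $J(0,-)$ of $R\ot W_0$. It determines $J$, since $f\in J$ if and only if $\ol f\in J$. By Corollary \ref{cor:sub}, the submodules of $R\ot W_0$ are the modules $\bigoplus\fa_{h(\sigma)}b_\sigma$, for chains as in the statement.

To see that every chain occurs, let $J^h$ consist of the morphisms $f$ of $\bT$ such that $\Lambda_h$ divides $\Tr(gf)$ for all $g$. This is a tensor ideal, because a string may be closed on either side when computing $\Tr$. Also $J^h(0,-)=N_0^{\{2,\dots,h\}}$. By \eqref{eq:N}, the tensor ideal $\sum_h\fa_hJ^h$ of $\bT_R$ has the chain $(\fa_h)$. This proves the bijection and (1). By Theorem \ref{thm:main}(2), $\ol{E_{h-1}}$ generates $N_0^{\{2,\dots,h\}}$, which gives (2). Part (3) follows from Theorem \ref{thm:main}(1).

A simple $\TL_n(R)$-module is finitely generated over $R$, so by Nakayama's lemma it is killed by a maximal ideal $\fn$. It is therefore some $L_t(n)$ over $R/\fn$. Paths in $\cP_0(2t)$ have height at most $t+1$, so
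\[
\fa_{t+1}E_t\subseteq J(t,t)\subseteq\fa_{t+1}\TL_t(R).
\]
Let $D,D':t\to n$ be monic. If $f\in J(n,n)$, then $D^*fD'\in J(t,t)$, whence $\phi_t(D,fD')\in\fa_{t+1}$. Thus $J(n,n)$ kills $L_t(n)$ when $\fa_{t+1}\subseteq\fn$. If instead $r\in\fa_{t+1}\sm\fn$, the element $rD'E_tD^*$ of $J(n,n)$ acts as $v\mapsto r\phi_t(D,v)D'$. This is non-zero on $L_t(n)$ for suitable $D,D'$. The dimension is given by Corollary \ref{cor:sub}(2).
\end{proof}

\subsection{The algebra $Q_n(\ell)$}

\begin{corollary}\label{cor:jones}
Let $\ell\geq2$ and $n\geq\ell-1$, and suppose that $\psi_\ell=0$ in $R$. Then $E=E_{\ell-1}$ is the Jones-Wenzl idempotent of $\TL_{\ell-1}(R)$. The quotient $Q_n(\ell;R)$ of $\TL_n(R)$ by the two-sided ideal generated by $E\ot I^{\ot(n-\ell+1)}$ is free over $R$, of rank $c_\ell(n)$. Its simple modules are the non-zero $L_t(n)$, $t\leq\ell-2$, over the fields $R/\fn$.
\end{corollary}
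\begin{proof}
Any cap sends $\ol E$ into $N_0^{\{2,\dots,\ell\}}(2\ell-4)$, which lies in $\psi_\ell W_0(2\ell-4)$ by \eqref{eq:N}. So over $R$, $E$ is killed on both sides by every non-identity diagram. It is therefore the Jones-Wenzl idempotent, whose existence here is also known from \cite{GLA,H}.

The tensor ideal $J$ generated by $E$ has $\fa_h=0$ for $h<\ell$ and $\fa_h=R$ for $h\geq\ell$. By Theorem \ref{thm:jones}, it remains to show that $E\ot I^{\ot(n-\ell+1)}$ generates $J(n,n)$ as an ideal of $\TL_n(R)$.

Now $J(n,n)$ is spanned by the $f$ with $\ol f=D\ol E$, where $D$ is monic. In such an $f$, no string passes to the left of the box $E$, and all legs of the box run to the boundary. Either all its upper legs run to the top, or all its lower legs run to the bottom. Sliding the box towards that side gives $f=D_1(E\ot I^{\ot a})D_2$, with $\ell-1+a\leq n$. Finally, for $F\in\TL_j(R)$ with $j\geq1$ we have
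\[
F=(I^{\ot(j-1)}\ot\cap\ot I)(F\ot I^{\ot2})(I^{\ot j}\ot\cup),
\]
which allows us to increase $a$ to $n-\ell+1$.
\end{proof}

\begin{example}
Take $R=\C$ and $q^2$ of order $\ell\geq3$. Then $Z=\{\ell\}$. For $t\leq\ell-2$, a path in $\cP_t(n)$ has empty type exactly when it stays in $\{1,\dots,\ell-1\}$. Counting these paths by their last step gives the recurrences and dimensions of \cite[Thms. 6.7, 6.10]{ILZ}.
\end{example}

\begin{example}
Take $R=\Z[\sqrt2]$ and $\delta=\sqrt2$. The integral Ising algebra $Q_n(4;R)$ is free of rank $2^{n-1}$. Modulo $\sqrt2$ we have $Z=\{2,4,8,\dots\}$, and there is a single simple module. It is $L_1(n)$, of dimension $2^{(n-1)/2}$, for odd $n$, and $L_2(n)$, of dimension $2^{n/2-1}$, for even $n$. So the reduction is semisimple precisely when $n$ is odd.
\end{example}

\subsection{A further question}
Theorem \ref{thm:main} describes the image of $\TL_n(A)$ in each $\operatorname{End}_A(W_t(n))$ separately. We have not determined the congruences which link these images for different $t$. One may ask whether the $b_\sigma$ can be chosen so that each congruence relates just two matrix entries, indexed by paths which differ by reflection at their last visit to $d\Z$.

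\end{document}
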